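\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\st}{\mathrm{st}}
\newcommand{\fa}{\forall^{\st}}
\newcommand{\ex}{\exists^{\st}}
\newcommand{\tup}{\underline}
\newcommand{\sys}[1]{\textup{\textsf{#1}}}
\newcommand{\PP}{\sys{P}}
\newcommand{\QQ}{\sys{Q}}
\newcommand{\TT}{\sys{T}}
\newcommand{\EPA}{\sys{E-PA}^{\omega*}}
\newcommand{\EPRA}{\sys{E-PRA}^{\omega*}}
\newcommand{\RCAo}{\sys{RCA}_{0}^{\omega}}
\newcommand{\HAC}{\sys{HAC}_{\sys{int}}}
\newcommand{\IA}{\sys{IA}^{\st}}
\newcommand{\Tst}{\mathcal{T}^{*}_{\st}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bF}{\mathbf{F}}
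\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\monus}{\mathbin{\dot{-}}}

\begin{document}

\title[Term extraction for Nonstandard Analysis]{Term extraction for Nonstandard Analysis without functional interpretation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders obtains effective theorems from classical Nonstandard Analysis by means of a term extraction theorem for the system $\PP$ of van den Berg, Briseid, and Safarik. We give a short proof of this theorem which uses no functional interpretation. All external axioms of $\PP$, external induction included, follow from two schemas, and each schema is removed from a cut-free derivation by forming one finite union. The only translation involved replaces `$x$ is standard' by `$x$ occurs in the list $s$'. The proof is algorithmic, covers the weak system $\PP_{0}$, and quotes nothing beyond cut elimination and inversion for pure predicate logic.
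\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The aim of this paper is to give a simple proof of the theorem that accounts for the computational content of classical Nonstandard Analysis in \cite{San}. The subject goes back to a problem of Robinson, who asked logicians
\begin{quote}
\emph{to devise a purely syntactic transformation which correlates standard and nonstandard proofs of the same theorems in a large area} [\dots] (as quoted in \cite[\S1]{BBS})
\end{quote}
Nelson found such a transformation for internal set theory (\cite{Nel77,Nel88}). Van den Berg, Briseid, and Safarik did so for an arithmetical fragment of the latter, now called $\PP$, and their transformation also extracts terms (\cite{BBS}). Sanders built his template $\mathfrak{CI}$ on this result and applied it throughout Reverse Mathematics (\cite{San}).

\smallskip

The proof on which \cite{San} relies has several layers. In \cite[\S5--7]{BBS}, a Dialectica-style interpretation is shown to be sound for an intuitionistic system, and is combined with a negative translation into a Shoenfield-style interpretation $S_{\st}$. A further computation in \cite{San} shows that $S_{\st}$ fixes the formulas of interest. Oliva and Xu have simplified the types in the first layer (\cite{OX}); see also \cite{Bor}. Shoenfield-style interpretations of related classical systems appear in \cite{FG,FF}, and general frameworks in \cite{DO,FO}. These approaches all assign higher-type witnesses and challenges to \emph{every} formula, and then check each axiom and rule, the logical ones included. We show that this machinery can be dispensed with.

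\subsection{Aim and results}
We prove the following theorem, which is \cite[Corollaries 2.5 and 2.7]{San}. The systems are recalled in Section \ref{frag}.

\begin{thm}[Term extraction]\label{main}
Let $\Delta$ be a collection of internal axioms and let $\psi$ be internal. From a proof of
\[
(\fa\tup x)(\ex\tup y)\psi(\tup x,\tup y,\tup a)
\]
in $\PP+\Delta$, one can compute closed terms $\tup t$ and a proof of
\[
(\forall\tup x)(\exists\tup y\in\tup t\,\tup x)\psi(\tup x,\tup y,\tup a)
\]
in $\EPA+\Delta$. The same holds with $\PP_{0}$ and $\RCAo$ in place of $\PP$ and $\EPA$.
\end{thm}

The version for arbitrary formulas, \cite[Theorem 2.4]{San}, follows as Corollary \ref{arbitrary}. What we actually prove is an extraction theorem for formulas in which `st' occurs only \emph{positively}. This is convenient in applications, as the following example suggests.

\begin{exa}\label{cont}
With $k,N$ ranging over positive integers, nonstandard uniform continuity of $f$ on $[0,1]$ reads $(\fa k)A(k)$, where $A(k)$ is
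\[\textstyle
(\forall x,y\in[0,1])\big[(\fa N)(|x-y|<\frac1N)\to|f(x)-f(y)|\le\frac1k\big].
\]
The single occurrence of `st' in $A(k)$ is positive. If we replace `$\st(N)$' by `$N\in\langle g(k)\rangle$', then $A(k)$ says that $g$ is a modulus of uniform continuity at precision $1/k$. Thus a substitution turns the nonstandard definition into the effective one.
\end{exa}

\subsection{Methodology}
The proof has three steps.
\begin{enumerate}
\item We introduce a system $\QQ$ with two external schemas: \eqref{S} provides standard objects, and \eqref{R} collects the standard objects needed by a positive formula into a standard list.
\item We extract terms from cut-free derivations in $\QQ$. The substitution from Example \ref{cont} commutes with all connectives and quantifiers, so the logical rules need no work. There remains one case for each schema.
\item We derive the axioms of $\PP$ in $\QQ$. Each of them is an instance of \eqref{S} or \eqref{R} up to trivial rewriting, except for external induction, which has a short proof.
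\end{enumerate}

Several ingredients are borrowed. Reading $\st(x)$ as $x\in s$ is the atomic clause of the interpretations in \cite{BBS}. Bounding the positive occurrences of a predicate along a cut-free derivation is the classical method of asymmetric interpretation (see e.g.\ \cite{Can}). Choice principles are eliminated in a similar spirit in Sieg's Herbrand analyses (\cite{Sie}) and, semantically, by Avigad (\cite{Avi}). Lemma \ref{nf} is a form of Nelson's reduction algorithm. The term \eqref{uR} and the recursion in Lemma \ref{ind} are those familiar from the functional interpretation of cut and induction. Our contribution is the reduction of $\PP$ to \eqref{S} and \eqref{R}, and the resulting proof.

\section{Background}
In this section, we fix the formal systems and state the one result that we quote.

\subsection{Fragments of internal set theory}\label{frag}
The types are generated from $0$ by forming $\sigma\to\tau$ and $\sigma^{*}$, the type of finite sequences (`lists'). The system $\EPA$ is extensional Peano arithmetic in these types, with simultaneous recursors (\cite[\S2]{BBS}, \cite[\S3.3]{Koh08}). Its fragment $\EPRA$ has only type $0$ recursion and quantifier-free induction, and $\RCAo$ is $\EPRA$ plus the internal choice schema $\sys{QF-AC}^{1,0}$ (\cite{Koh05}, \cite[\S2.1.2]{San}).

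We add a predicate $\st$ at each type. Formulas without it are \emph{internal}, and are denoted by small Greek letters. We abbreviate $(\forall x)(\neg\st(x)\vee\Phi)$ by $(\fa x)\Phi$, and $(\exists x)(\st(x)\wedge\Phi)$ by $(\ex x)\Phi$. Underlined letters denote tuples, \emph{possibly empty}. All schemas allow parameters, and axioms are identified with their universal closures.

\begin{defi}
The schema $\Tst$ consists of $\st(c)$ for closed terms $c$, together with
\[
\st(x)\wedge x=y\to\st(y)\qquad\text{and}\qquad\st(f)\wedge\st(x)\to\st(fx).
\]
Idealisation, Herbrandized choice, and external induction are the schemas
\begin{gather}
(\fa s)(\exists y)(\forall x\in s)\varphi(x,y)\to(\exists y)(\fa x)\varphi(x,y),\tag{$\sys{I}$}\\
(\fa x)(\ex y)\varphi(x,y)\to(\ex F)(\fa x)(\exists y\in Fx)\varphi(x,y),\tag{$\HAC$}\\
\Phi(0)\wedge(\fa n)(\Phi(n)\to\Phi(n+1))\to(\fa n)\Phi(n),\tag{$\IA$}
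\end{gather}
where $\Phi$ is arbitrary. We put
\[
\PP:=\EPA+\Tst+\sys{I}+\HAC+\IA,\qquad\PP_{0}:=\RCAo+\Tst+\sys{I}+\HAC.
\]
\end{defi}

Throughout, $\TT$ is $\EPA$ or $\EPRA$, extended by any internal axioms. In Section \ref{one}, we only use that $\TT$ has $\lambda$-abstraction, allows substitution of equals, and has closed terms for the empty list, singletons $\langle x\rangle$, concatenation $s\cup s'$, and iterated concatenation $\bigcup_{x\in s}hx$, with the evident laws for membership.

\begin{nota}
A bold letter $\bs$ denotes a finite family of terms $s_{\sigma}$ indexed by types. It is a \emph{supply} if each $s_{\sigma}$ has type $\sigma^{*}$; missing components count as empty lists. For $r$ of type $\sigma$, we write $r\in\bs$ for $r\in s_{\sigma}$. Application, $\cup$, $\bigcup$, $\subseteq$, and $\st$ act componentwise on families. Likewise $\st(\tup x)$ and $\tup x\in\bs$ are conjunctions, and $\bigcup_{\tup x\in\bs}$ is an iterated union, one for each variable of $\tup x$.
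\end{nota}

\subsection{Cut-free derivations}
We work in many-sorted classical predicate logic, counting the internal equality axioms among the axioms of $\TT$. Formulas are built from atoms and negated atoms by $\wedge,\vee,\forall,\exists$. Negation is defined by De Morgan's laws, and $\Phi\to\Psi$ is $\neg\Phi\vee\Psi$. Bound variables are renamed whenever necessary.

A \emph{sequent} is a finite multiset of formulas, read as their disjunction. A \emph{cut-free derivation} starts from sequents $\Gamma,L,\neg L$ with $L$ atomic, and uses the rules
\[
\frac{\Gamma,\Phi\qquad\Gamma,\Psi}{\Gamma,\Phi\wedge\Psi}\qquad
\frac{\Gamma,\Phi,\Psi}{\Gamma,\Phi\vee\Psi}\qquad
\frac{\Gamma,\Phi(v)}{\Gamma,(\forall x)\Phi(x)}\qquad
\frac{\Gamma,(\exists x)\Phi(x),\Phi(r)}{\Gamma,(\exists x)\Phi(x)},
\]
where $r$ is a term and the variable $v$ is not free in the conclusion. The following is textbook material; see \cite[\S\S3.5, 3.6, 4.1]{TS}.

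\begin{thm}[Gentzen]\label{gentzen}
A proof of $\bigvee\Gamma$ in pure predicate logic can be effectively transformed into a cut-free derivation of $\Gamma$. Moreover, the rules for $\vee$ and $\forall$ are invertible: a cut-free derivation of the conclusion can be effectively transformed into one of the premise, for any fresh $v$, without increasing the height.
\end{thm}

\section{Main results I: term extraction}\label{one}
In this section, we define the system $\QQ$ and prove term extraction for it.

\subsection{Positive formulas}
A formula is \emph{positive} if it contains no negated atom $\neg\st(r)$. The letters $A,B$ denote positive formulas. For a supply $\bs$, the internal formula $A[\bs]$ results from $A$ by replacing each atom $\st(r)$ by $r\in\bs$. For instance, if $A$ is $(\ex\tup y)\psi$, then $A[\bs]$ is $(\exists\tup y\in\bs)\psi$. Induction on $A$ gives \emph{monotonicity}:
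\begin{equation}\label{mono}
\TT\vdash\bs\subseteq\bs'\wedge A[\bs]\to A[\bs'].
\end{equation}

\begin{defi}
The system $\QQ(\TT)$, or just $\QQ$, is $\TT$ plus the two schemas
\begin{gather}
\st(\tup x)\wedge y\in c\,\tup x\to\st(y),\tag{\sys{S}}\label{S}\\
(\fa\tup x)A\to(\ex\bF)(\fa\tup x)A[\bF\tup x].\tag{\sys{R}}\label{R}
\end{gather}
Here $c$ is a closed term, $A$ is positive, and $\bF$ consists of one new variable for each type at which $\st$ occurs in $A$.
\end{defi}

\subsection{The extraction}
A \emph{negated axiom} is a formula $(\exists\tup a)\neg E$, where $E$ comes from an instance of \eqref{S} or \eqref{R} by substituting terms for free variables. Note that such a substitution turns an instance of \eqref{R} into another one. For a sequent $\Gamma$ of positive formulas, $\Gamma[\bs]$ stands for $(\bigvee\Gamma)[\bs]$. Inside a sequent, $\neg\st(\tup r)$ stands for $\neg\st(r_{1}),\dots,\neg\st(r_{k})$.

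\begin{lem}\label{key}
Let $\Xi$ consist of negated axioms and $\Gamma$ of positive formulas, and let $\tup r$ be a tuple of terms. From a cut-free derivation of
\[
\Xi,\ \neg\st(\tup r),\ \Gamma,
\]
one can compute closed terms $\bt$ and a proof of $\Gamma[\bt\,\tup r]$ in $\TT$.
\end{lem}

\begin{proof}
We use induction on the height. In each case, we build a suitable supply from $\tup r$ and closed terms; $\lambda$-abstraction then puts it in the form $\bt\,\tup r$.

\smallskip

First of all, consider the \emph{logical cases}. In an initial sequent, either $\Gamma$ contains an internal atom and its negation, and the empty supply works, or $\Gamma$ contains some $\st(r_{i})$, and $\langle r_{i}\rangle$ works. If the last rule introduces a formula of $\Gamma$, its premises again have the form in the lemma. The induction hypothesis gives a supply $\bs$ for the premise; if there are two premises, take the union of their supplies and use \eqref{mono}. Since $A\mapsto A[\bs]$ commutes with connectives and quantifiers, the same rule yields $\Gamma[\bs]$. For the $\forall$-rule, note that the eigenvariable does not occur in $\tup r$, hence not in $\bs$. If the last rule is an $\exists$-rule for a formula of $\Xi$, the premise merely has one more negated axiom, and we keep its supply.

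What remains is an $\wedge$-rule introducing a formula $\neg E$ of $\Xi$. Let $\Xi'$ be the rest of $\Xi$.

\smallskip

Secondly, suppose that \emph{$E$ comes from \eqref{S}}. For certain terms $\tup p,q$, the premises are
\[
\Xi',\ \neg\st(\tup r),\ \Gamma,\ \st(\tup p)\wedge q\in c\,\tup p
\qquad\text{and}\qquad
\Xi',\ \neg\st(\tup r),\ \neg\st(q),\ \Gamma.
\]
The induction hypothesis provides $\bs=\bt\,\tup r$ and $\bs'=\bt'\tup r$ such that $\TT$ proves
\[
\Gamma[\bs]\vee(\tup p\in\bs\wedge q\in c\,\tup p)
\qquad\text{and}\qquad
\Gamma[\bs'q].
\]
Define
\begin{equation}\label{uS}
\bu:=\bs\cup\bigcup_{\tup x\in\bs}\ \bigcup_{y\in c\tup x}\bs'y.
\end{equation}
Argue in $\TT$. If $\Gamma[\bs]$ holds, then so does $\Gamma[\bu]$ by \eqref{mono}. Otherwise $\tup p\in\bs$ and $q\in c\,\tup p$, so $\bs'q\subseteq\bu$, and $\Gamma[\bu]$ follows from $\Gamma[\bs'q]$.

\smallskip

Thirdly, suppose that \emph{$E$ is an instance of \eqref{R}}. The two conjuncts of $\neg E$ are $(\fa\tup x)A$ and $(\fa\bF)(\ex\tup x)\neg A[\bF\tup x]$. Inverting the premises, we obtain derivations of
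\[
\Xi',\ \neg\st(\tup r),\ \neg\st(\tup x),\ \Gamma,\ A
\qquad\text{and}\qquad
\Xi',\ \neg\st(\tup r),\ \neg\st(\bF),\ \Gamma,\ (\ex\tup x)\neg A[\bF\tup x],
\]
with $\tup x$ and $\bF$ fresh, both lower than the given derivation. The last formula is positive because $A[\bF\tup x]$ is internal. So the induction hypothesis provides $\bs=\bt\,\tup r$ and $\bs'=\bt'\tup r$ such that $\TT$ proves
\begin{gather}
(\forall\tup x)\big(\Gamma[\bs\,\tup x]\vee A[\bs\,\tup x]\big),\label{left}\\
(\forall\bF)\big(\Gamma[\bs'\bF]\vee(\exists\tup x\in\bs'\bF)\neg A[\bF\tup x]\big).\label{right}
\end{gather}
Let $\bF_{0}$ consist of the components of $\bs$ at the types indexing $\bF$, so that $A[\bF_{0}\tup x]$ is $A[\bs\,\tup x]$. Define
\begin{equation}\label{uR}
\bu:=\bs'\bF_{0}\cup\bigcup_{\tup x\in\bs'\bF_{0}}\bs\,\tup x.
\end{equation}
Argue in $\TT$, applying \eqref{right} to $\bF_{0}$. If $\Gamma[\bs'\bF_{0}]$ holds, then so does $\Gamma[\bu]$. Otherwise $\neg A[\bs\,\tup x]$ holds for some $\tup x\in\bs'\bF_{0}$. Then \eqref{left} gives $\Gamma[\bs\,\tup x]$, and $\Gamma[\bu]$ follows since $\bs\,\tup x\subseteq\bu$.
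\end{proof}

\begin{thm}\label{pos}
Let $A$ be positive, possibly with parameters. From a proof of $(\fa\tup x)A$ in $\QQ(\TT)$, one can compute closed terms $\bt$ and a proof of $(\forall\tup x)A[\bt\,\tup x]$ in $\TT$.
\end{thm}

\begin{proof}
Let $\theta$ be the conjunction of the axioms of $\TT$ used in the proof, and let $\Xi$ consist of the negations of the other axioms used. By Theorem \ref{gentzen}, we obtain a cut-free derivation of $\Xi,\neg\st(\tup x),\neg\theta,A$. The internal sentence $\neg\theta$ is positive, so Lemma \ref{key} gives $\TT\vdash\neg\theta\vee A[\bt\,\tup x]$. Now use $\TT\vdash\theta$ and generalise.
\end{proof}

\section{Main results II: the axioms of $\PP$}
In this section, we derive the external axioms of $\PP$ in $\QQ$, which completes the proof of Theorem \ref{main}. We then give some corollaries.

\subsection{Idealisation and choice}
All axioms but induction come for free.

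\begin{lem}\label{easy}
The system $\QQ$ proves $\Tst$, $\sys{I}$, and $\HAC$. For positive $A$, it also proves
\begin{gather}
\st(\bs)\wedge A[\bs]\to A,\label{back}\\
(\fa\tup x)A\leftrightarrow(\ex\bF)(\fa\tup x)A[\bF\tup x].\label{equiv}
\end{gather}
\end{lem}

\begin{proof}
For $\Tst$, apply \eqref{S} to $\langle c\rangle$, to $\lambda x.\langle x\rangle$, and to $\lambda f,x.\langle fx\rangle$. The schema $\HAC$ is \eqref{R} for $A\equiv(\ex y)\varphi$. The contrapositive of $\sys{I}$ is \eqref{R} for $A\equiv(\forall y)(\ex x)\neg\varphi$ and the empty tuple.

By \eqref{S} for $\lambda s.s$, the members of a standard list are standard. This gives \eqref{back} by induction on $A$. Finally, \eqref{equiv} is \eqref{R} in one direction and follows from \eqref{back} in the other.
\end{proof}

\subsection{External induction}
We first bring formulas into a convenient shape.

\begin{lem}\label{nf}
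In $\QQ$, every formula is equivalent to some $(\fa\tup x)A$ with $A$ positive.
\end{lem}

\begin{proof}
It suffices to treat atoms, $\vee$, $\forall$, and $\neg$. Atoms are positive. For distinct variables, $(\fa\tup x)A\vee(\fa\tup y)B$ is equivalent to $(\fa\tup x,\tup y)(A\vee B)$. The formula $(\forall z)(\fa\tup x)A$ is equivalent to $(\fa\tup x)(\forall z)A$. By \eqref{equiv}, $\neg(\fa\tup x)A$ is equivalent to $(\fa\bF)(\ex\tup x)\neg A[\bF\tup x]$, and the part after $(\fa\bF)$ is positive.
\end{proof}

\begin{lem}\label{ind}
If $\TT$ includes $\EPA$, then $\QQ(\TT)$ proves $\IA$.
\end{lem}

\begin{proof}
Call a formula \emph{progressive} if it satisfies the antecedent of $\IA$. Let $\Phi(n)$ be progressive. By Lemma \ref{nf}, we may assume $\Phi(n)\equiv(\fa\tup x)A(n,\tup x)$. Put
\[
W(n,\bF):\equiv(\fa\tup x)A(n,\tup x)[\bF\tup x],
\]
so that $\neg W$ is positive, and $\Phi(n)\leftrightarrow(\ex\bF)W(n,\bF)$ by \eqref{equiv}.

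\smallskip

First of all, we find standard $\bH$ such that $W(n,\bH n)$ is progressive. As $\Phi$ is progressive, there is standard $\bF_{0}$ with $W(0,\bF_{0})$, and
\[
(\fa n,\bF,\tup x)\big(\neg W(n,\bF)\vee A(n+1,\tup x)\big).
\]
The matrix is positive. Apply \eqref{R}, and then \eqref{back} to the first disjunct, to obtain standard $\bG$ such that
\[
(\fa n,\bF,\tup x)\big(\neg W(n,\bF)\vee A(n+1,\tup x)[\bG\,n\,\bF\,\tup x]\big).
\]
Keep only the components of $\bG$ at the types indexing $\bF$. The last formula then says that $W(n,\bF)\to W(n+1,\bG\,n\,\bF)$ for all standard $n,\bF$. Define by recursion
\[
\bH0:=\bF_{0},\qquad\bH(n+1):=\bG\,n\,(\bH n).
\]
Being the value of closed terms at $\bF_{0}$ and $\bG$, the family $\bH$ is standard. Hence $\Psi(n):\equiv W(n,\bH n)$ is progressive. For standard $n$, $\Psi(n)$ implies $\Phi(n)$, so it suffices to prove $\Psi(N)$ for each standard $N$.

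\smallskip

Secondly, suppose that $\tup x$ is empty, so that $\Psi$ is internal. Every $n\le N$ is standard, by \eqref{S} for $\lambda N.\langle0,\dots,N\rangle$. Thus internal induction on the formula $n\le N\to\Psi(n)$ gives $\Psi(N)$. This proves $\IA$ for all positive formulas.

\smallskip

Finally, let $\tup x$ be arbitrary and suppose $\neg\Psi(N)$. Write $\monus$ for cut-off subtraction. The formula $\neg\Psi(N\monus n)$ is positive, and it is progressive in $n$ by contraposition of the step for $\Psi$. By the case just proved, it holds at $n=N$. This contradicts $\Psi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{easy} and \ref{ind}, a proof in $\PP+\Delta$ converts into a proof in $\QQ(\EPA+\Delta)$. By Lemma \ref{easy} alone, a proof in $\PP_{0}+\Delta$ converts into a proof in $\QQ(\RCAo+\Delta)$. Apply Theorem \ref{pos} to $A\equiv(\ex\tup y)\psi$, and let $t_{i}$ be the component of $\bt$ at the type of $y_{i}$.
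\end{proof}

\subsection{Some corollaries}
First of all, we recover the formulation in terms of $S_{\st}$. This translation fixes internal atoms and sends $\st(z)$ to $(\ex y)(z=y)$. If it sends $\Phi$ to $(\fa\tup x)(\ex\tup y)\varphi$ and $\Psi$ to $(\fa\tup u)(\ex\tup v)\psi$, then
\begin{align*}
(\Phi\vee\Psi)^{S_{\st}}&:\equiv(\fa\tup x,\tup u)(\ex\tup y,\tup v)(\varphi\vee\psi),\\
((\forall z)\Phi)^{S_{\st}}&:\equiv(\fa\tup x)(\ex\tup w)(\forall z)(\exists\tup y\in\tup w)\varphi,\\
(\neg\Phi)^{S_{\st}}&:\equiv(\fa\tup Y)(\ex\tup x)(\forall\tup y\in\tup Y\cdot\tup x)\neg\varphi.
\end{align*}
Here $Y$ is a list of functions and $Y\cdot\tup x$ is $\bigcup_{F\in Y}F\tup x$.

\begin{cor}\label{arbitrary}
Suppose $\Phi^{S_{\st}}\equiv(\fa\tup x)(\ex\tup y)\varphi$. From a proof of $\Phi$ in $\PP+\Delta$, one can compute closed terms $\tup t$ and a proof of $(\forall\tup x)(\exists\tup y\in\tup t\,\tup x)\varphi$ in $\EPA+\Delta$. The same holds for $\PP_{0}$ and $\RCAo$.
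\end{cor}

\begin{proof}
By Theorem \ref{pos} and Lemmas \ref{easy} and \ref{ind}, it suffices to prove $\Phi\leftrightarrow\Phi^{S_{\st}}$ in $\QQ$, which we do by induction on $\Phi$. The clauses for atoms and $\vee$ follow from $\Tst$, which in particular provides a standard object of each type. The clause for $\forall$ is \eqref{equiv} for $(\forall z)(\ex\tup y)\varphi$ and the empty tuple. The clause for $\neg$ is \eqref{equiv} for $(\ex\tup y)\varphi$, since the maps $F\mapsto\langle F\rangle$ and $Y\mapsto\lambda\tup x.Y\cdot\tup x$ preserve standardness. Using one list per variable rather than one per type makes no difference, as lists can be repeated or concatenated.
\end{proof}

Secondly, the typical input of the template $\mathfrak{CI}$ is an implication between nonstandard definitions. These can be treated in one step.

\begin{cor}\label{impl}
Let $A,B$ be positive. From a proof of $(\fa\tup x)A\to(\fa\tup y)B$ in $\QQ(\TT)$, one can compute closed terms $\bt$ such that $\TT$ proves
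\[
(\forall\bF,\tup y)\Big((\forall\tup x\in\bt\,\bF\,\tup y)A[\bF\tup x]\to B[\bt\,\bF\,\tup y]\Big).
\]
\end{cor}

\begin{proof}
By \eqref{equiv}, the implication yields $(\fa\bF,\tup y)\big((\ex\tup x)\neg A[\bF\tup x]\vee B\big)$. Now apply Theorem \ref{pos}.
\end{proof}

\begin{exa}
Let $A(k)$ be as in Example \ref{cont}, and let $B(n)$ state that any two partitions of $[0,1]$ of infinitesimal mesh have Riemann sums for $f$ within $1/n$ of each other. Like $A(k)$, this formula is positive. Take a proof in $\PP_{0}$ of $(\fa k)A(k)\to(\fa n)B(n)$, such as the one given for \cite[Theorem 3.3]{San}. Apply Corollary \ref{impl}, put $\bF k:=\langle g(k)\rangle$, and let $s(g,n)\ge1$ be the maximum of $1$ and the numbers in $\bt\,\bF\,n$. We obtain: if $g$ is a modulus of uniform continuity for $f$ at each precision $1/k$ with $k\le s(g,n)$, then partitions of mesh below $1/s(g,n)$ have Riemann sums within $1/n$ of each other. This is the \emph{Herbrandisation} from \cite[\S3.1]{San}. The bound does not depend on $f$, which is only a parameter.
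\end{exa}

\section{The bigger picture}
We close with some comments on what the proof shows and on its limits.

\smallskip

First of all, it locates the computational content of a nonstandard proof. Apart from singletons and binary unions, the extracted term is assembled from \eqref{uS} and \eqref{uR}. Recursion at higher types enters only through the closed terms in \eqref{S}, such as the recursor in Lemma \ref{ind}. For this reason, one argument serves for both $\PP$ and $\PP_{0}$, and the internal axioms play no role at all.

\smallskip

Secondly, our gain is in the simplicity of the proof and not in the efficiency of the algorithm. Cut elimination can cause a non-elementary increase in size, which functional interpretations avoid. The latter remain preferable for machine extraction.

\smallskip

Finally, we have dealt with classical systems only. The companion result for the intuitionistic system $\sys{H}$ (\cite[Theorem 2.12]{San}) is a separate theorem, which we do not reprove. Every use of term extraction for $\PP$ or $\PP_{0}$ in \cite{San} can be based on Theorem \ref{main} as proved here.

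\end{document}
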